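\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=21mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\db}{db}

\title{Degree-bounded graphs with almost polynomial chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hereditary family of graphs is degree-bounded if its $C_4$-free members have bounded average degree. How large can the chromatic number of a triangle-free $n$-vertex member of such a family be? It is at most polylogarithmic in the classical examples. In general it is $n^{o(1)}$, as Tomon recently proved in answer to a question of Du and McCarty.

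We show that the correct bound has the form $2^{(\log n)^{1-c}}$. Every degree-bounded family satisfies it for some $c>0$, and no single $c>0$ works for all families. We obtain the corresponding answer for anticomplete pairs in bipartite graphs as well. Our examples also satisfy a linear Zarankiewicz bound, by the dichotomy of Hunter, Milojevi\'c, Sudakov and Tomon between induced $C_4$-free subgraphs and dense patches.
\end{abstract}

\section{Introduction}

In 1959, Erd\H{o}s \cite{Erdos} found $n$-vertex graphs of large girth whose chromatic number is a positive power of $n$. These graphs have large average degree and no four-cycles. Many families that arise in geometry and in structural graph theory contain no graphs of this kind. A hereditary family is \emph{degree-bounded} if, for every $s$, its members with no $K_{s,s}$ subgraph have bounded average degree. Examples are string graphs \cite{FP}, graphs with no induced subdivision of a fixed graph \cite{KO}, and graphs with no induced copy of a fixed tree \cite{KP}; see the survey \cite{DM}. Following Tomon \cite{Tomon}, we write $\db(G)$ for the largest average degree of an induced subgraph of $G$ with no $C_4$ subgraph. By results of McCarty \cite{McCarty} and of Kwan, Letzter, Sudakov and Tran \cite{KLST}, a hereditary family is degree-bounded exactly when $\db$ is bounded on it.

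The triangle-free members of a degree-bounded family may have unbounded chromatic number. It can be of order $\log\log n$ for intersection graphs of segments \cite{Pawlik}, and it is of order $\log n$ for shift graphs \cite{EH}. In the main examples, however, it cannot be much larger. Polylogarithmic bounds were proved by Fox and Pach \cite{FP} for string graphs, and by Nguyen, Scott and Seymour \cite{NSS2} for graphs with no induced subdivision of a fixed graph. For an excluded tree, the bound $2^{(\log n)^{1-c}}$ of \cite{NSS1} was recently improved to a polylogarithmic one by Bierbaumer and Buci\'c \cite{BB}.

Du and McCarty \cite[Problem 3.9]{DM} asked whether degree-boundedness alone keeps the chromatic number of triangle-free graphs subpolynomial, and Tomon \cite{Tomon} proved that it does. This leaves the order of magnitude anywhere between $\log n$ and $n^{o(1)}$, and the results above all point to the lower end of this range. In this paper, we show that the truth lies near the upper end. All logarithms are in base 2.

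\subsection{Chromatic number}

Let $f_k(n)$ be the largest chromatic number of a triangle-free $n$-vertex graph $G$ with $\db(G)\leq k$.

\begin{theorem}\label{thm:chi}
For every fixed $k\geq 1000$ and all sufficiently large $n$,
$$2^{(\log n)^{1-25/\sqrt{k}}}\leq f_k(n)\leq 2^{O_k((\log n)^{1-1/k})}.$$
\end{theorem}

Thus, the polylogarithmic bounds of \cite{BB,FP,NSS2} do not extend to all degree-bounded families. The exponent of $\log n$ is less than 1 for every $k$, and it tends to 1 at a polynomial rate. We do not determine whether this rate is $1/k$, $1/\sqrt{k}$, or something in between. An upper bound of the same form holds when any fixed clique is excluded.

\begin{theorem}\label{thm:upper}
For all $k\geq 2$ and $r\geq 3$ there is $c=c(k,r)>0$ such that every $K_r$-free $n$-vertex graph $G$ with $\db(G)\leq k$ satisfies $\chi(G)\leq 2^{O_{k,r}((\log n)^{1-c})}$. One can take $c(k,3)=1/k$.
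\end{theorem}

\subsection{Anticomplete pairs}

Two vertex sets $X$ and $Y$, not necessarily disjoint, are \emph{anticomplete} if no edge joins a vertex of $X$ to a vertex of $Y$. Consider a bipartite graph with classes $A$ and $B$ of size $n$, whose density is bounded away from 1. If it has no induced copy of a fixed tree, then there are anticomplete sets $X\subset A$ and $Y\subset B$ of linear size, by a theorem of Scott, Seymour and Spirkl \cite{SSS}. Assuming only that $\db$ is bounded, Tomon \cite{Tomon} found such sets with $|X||Y|\geq n^{2-o(1)}$. He also gave examples in which $|X||Y|=O(n^2/\log\log n)$ for every anticomplete pair. The correct loss turns out to have the same form as in Theorem~\ref{thm:chi}.

\begin{theorem}\label{thm:pairs}
Let $k\geq 2$ and $\gamma>0$.
\begin{itemize}
\item[(i)] Let $G$ be an $n$-vertex bipartite graph with classes $A$ and $B$, at most $(1-\gamma)|A||B|$ edges, and $\db(G)\leq k$. Then there are anticomplete sets $X\subset A$ and $Y\subset B$ such that $|X|/|A|$ and $|Y|/|B|$ are both at least $2^{-O_{k,\gamma}((\log n)^{1-1/k})}$.
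\item[(ii)] If $k\geq 1000$ and $n$ is sufficiently large, then there is a bipartite graph $G$ with classes $A$ and $B$ of size $n$, maximum degree $n^{o(1)}$ and $\db(G)\leq k$, in which all anticomplete sets $X\subset A$ and $Y\subset B$ satisfy $|X||Y|\leq n^2\,2^{-(\log n)^{1-25/\sqrt{k}}}$.
\end{itemize}
\end{theorem}

\subsection{Key construction: dense patches at many scales}

Our proof of Theorem~\ref{thm:main}(iii) below uses the following dichotomy of Hunter, Milojevi\'c, Sudakov and Tomon.

\begin{theorem}[\cite{HMST}]\label{thm:HMST}
For every $k$ there is $c>0$ such that, for every integer $d\geq 1$, a graph $G$ with $\db(G)\leq k$ and average degree at least $d$ has a set of $d$ vertices spanning at least $cd^2$ edges, provided that $d\geq 2$.
\end{theorem}

They used it to prove that in many geometric families, the $K_{s,s}$-free members have average degree $O(s)$, which is the best one can hope for. For our problem, the dichotomy constrains what an extremal graph can look like. Each of its induced subgraphs must contain a dense patch whose size is comparable to its degree, and indeed we build our graph from bicliques of many different sizes. A system of disjoint bicliques can be destroyed by keeping one side of each, which costs a constant factor in the number of vertices. The question is how many such systems can be superimposed so that these costs multiply, while $\db$ stays bounded. Our main result shows that this number can be $(\log n)^{1-\eps}$.

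\begin{theorem}\label{thm:main}
For every integer $t\geq 8$ and all sufficiently large $n$, there is a triangle-free $n$-vertex graph $G$ of maximum degree $n^{o(1)}$ with the following properties.
\begin{itemize}
\item[(i)] If $X,Y\subset V(G)$ are anticomplete, then $|X||Y|\leq n^2\,2^{-2(\log n)^{1-7/t}}$.
\item[(ii)] We have $\db(G)\leq 8t^2$. The same bound holds for the bipartite graph formed by the edges between any two disjoint sets of vertices.
\item[(iii)] For every $s$, every $K_{s,s}$-free induced subgraph of $G$ has average degree $O_t(s)$.
\end{itemize}
\end{theorem}

The lower bound in Theorem~\ref{thm:chi} follows by taking $t=\lfloor\sqrt{k/8}\rfloor$, for which $7/t\leq 25/\sqrt{k}$, and applying (i) with $X=Y$ an independent set. For Theorem~\ref{thm:pairs}(ii), take the graph on $2n$ vertices and keep the edges across a balanced partition. By (iii), even the optimal Zarankiewicz bound studied in \cite{HMST} does not force a smaller chromatic number.

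The closest earlier construction is that of Tomon \cite{Tomon}, who superimposes $\Theta(\log\log n)$ blown-up random matchings. We use his observation that nested bicliques contribute few edges to a $C_4$-free subgraph. There are two new ingredients. First, we scatter each biclique using random permutations that respect a fixed hierarchy of partitions. Second, we repeat the construction with the resulting graph in place of the matching. Our upper bounds follow the strategy of \cite{Tomon}, and our contribution there is a short quantitative version of it.

\paragraph{Organization.} Section~\ref{sec:tools} collects three lemmas about random permutations and sparse graphs. We prove Theorem~\ref{thm:main} in Section~\ref{sec:construction}. In Section~\ref{sec:upper}, we prove Theorems~\ref{thm:upper} and~\ref{thm:pairs}(i).

\section{Random triangular permutations}\label{sec:tools}

A \emph{box} is a product $\Sigma=\Omega_1\times\dots\times\Omega_h$ of finite sets. We say that $\Sigma$ \emph{extends} each of the boxes $\Omega_1\times\dots\times\Omega_i$, and the projection of a point to such a box is its \emph{prefix} there. The uniform probability measure on any box is denoted by $\mu$.

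A permutation of $\Sigma$ is \emph{triangular} if, for every $i$, two points agree in the first $i$ coordinates exactly when their images do. These permutations form a transitive group. A \emph{random triangular permutation} is a uniformly random element of this group. It is obtained by choosing an independent random permutation of $\Omega_i$ for every $i$ and every prefix of length $i-1$. In particular, it induces a random triangular permutation on every box that $\Sigma$ extends.

Our first lemma is a form of the Alon--Roichman theorem \cite{AR}.

\begin{lemma}\label{lemma:mixing}
Let $\tau_1,\dots,\tau_D$ be independent random triangular permutations of $\Sigma$, and let $\lambda>0$. With probability at least $1-2|\Sigma|\exp(-\lambda^2D/8)$, all $X,Y\subset\Sigma$ satisfy
$$\frac1D\sum_{a=1}^D\mu(\tau_a(X)\cap Y)\leq\mu(X)\mu(Y)+\lambda.$$
\end{lemma}

\begin{proof}
The matrix Hoeffding inequality \cite[Theorem 1.3]{Tropp} states the following. For a sum of $D$ independent symmetric $\nu\times\nu$ matrices of mean zero and norm at most 1, the largest eigenvalue exceeds $\lambda D$ with probability at most $\nu\exp(-\lambda^2D/8)$. Let $M_a$ be the permutation matrix of $\tau_a$ with $1/|\Sigma|$ subtracted from every entry. Then $\E M_a=0$ and $\|M_a\|\leq 1$. Applying the inequality to the matrices $\left(\begin{smallmatrix}0&M_a\\M_a^T&0\end{smallmatrix}\right)$ gives $\|\sum_aM_a\|\leq\lambda D$ with the required probability. Now evaluate $\sum_aM_a$ on the indicator vectors of $X$ and $Y$.
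\end{proof}

The \emph{Schreier graph} of a list of permutations of $\Sigma$ is the multigraph on $\Sigma$ which has an edge labelled $\tau$ between $z$ and $\tau(z)$, for every $z$ and every $\tau$ in the list. We write $e(S)$ for the number of edges spanned by a set $S$. The next lemma says that sets of small density are close to forests. It is important that the density threshold does not depend on $|\Sigma|$.

\begin{lemma}\label{lemma:sparse}
Let $m$ be sufficiently large in terms of $t$, and let $K\geq 2^m$. Let $\Sigma$ be a box with $h\leq tm+1$ coordinates such that $|\Omega_1|\geq K^{2m^4}$ and $|\Sigma|\leq 2^K$. Consider the Schreier graph of at most $K$ independent random triangular permutations of $\Sigma$. With probability at least $1-1/K$, every set $S$ with $\mu(S)\leq K^{-m^4}$ satisfies $e(S)\leq(1+\frac1{27t})|S|$.
\end{lemma}

\begin{proof}
Let $\eta=m^{-2}$ and $\beta=\frac12K^{-7/\eta}$. Let $\Lambda_i$ be the Schreier graph on $\Omega_1\times\dots\times\Omega_i$, so that $\Lambda_0$ has a single vertex. Then $\Lambda_i$ is a random lift of $\Lambda_{i-1}$: each vertex is replaced by a \emph{fibre} of size $|\Omega_i|$, and each edge by an independent random bijection between fibres. A subset of $V(\Lambda_i)$ is \emph{thin} if it has at most $\beta|\Omega_i|$ points in every fibre.

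\begin{claim}\label{claim:thin}
With probability at least $1-1/K$, every thin connected set of $v$ vertices of $\Lambda_i$ spans at most $(1+\eta)v$ edges, whenever $i=1$ or $v\geq K$.
\end{claim}

\begin{proof}
Condition on $\Lambda_{i-1}$ and put $q=|\Omega_i|$. A set $S$ violating the claim has a spanning tree and $f=\lfloor\eta v\rfloor+2\leq 2v$ further edges. There are $q|V(\Lambda_{i-1})|$ choices for the root of the tree. There are at most $(8K)^v\binom{vK}{f}\leq K^{4v}$ choices for the shape of the tree, the labels and directions of its edges, and the starting points and labels of the further edges.

Expose the edges of the tree first. This determines $S$, and we stop unless it is a thin set of size $v$. Then expose the further edges one by one. Given that all previous edges lie inside $S$, the next one ends in $S$ with probability at most $\min(2v/q,2\beta)$. Hence, the expected number of violating sets of size $v$ is at most
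$$q|V(\Lambda_{i-1})|\cdot K^{4v}\cdot\frac{2v}{q}\cdot(2\beta)^{\eta v}=2v|V(\Lambda_{i-1})|K^{-3v}.$$
In both cases of the claim we have $|V(\Lambda_{i-1})|\leq 2^v$. Summing over $v$ and $i$ finishes the proof.
\end{proof}

Assume that the conclusion of the claim holds. We prove by induction on $i$ that every $S\subset V(\Lambda_i)$ with $\mu(S)\leq\beta^{2i}$ satisfies $e(S)\leq(1+4i\eta)|S|$. This is enough, since $\beta^{2h}\geq K^{-m^4}$ and $4h\eta\leq\frac1{27t}$. For $i=1$ the set $S$ is thin, and we apply Claim~\ref{claim:thin} to its components.

Let $i\geq 2$, and put $\alpha=1+4(i-1)\eta$ and $L=\beta^{2i-2}|V(\Lambda_{i-1})|\geq 2K^2$. Let $H_0$ be the set of vertices of $\Lambda_{i-1}$ whose fibre contains more than $\beta|\Omega_i|$ points of $S$, so $|H_0|\leq\beta L$. Start with $H=H_0$. As long as possible, add to $H$ a set $Q$ of at most $K^2$ new vertices with $e(H\cup Q)-e(H)>(\alpha+\eta)|Q|$. Whenever $|H|\leq L$, the induction hypothesis gives $(\alpha+\eta)(|H|-|H_0|)\leq\alpha|H|$, and so $|H|\leq 2|H_0|/\eta\leq L/2$. Therefore, the process stops with $|H|\leq L$.

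For $P\subset V(\Lambda_i)$ and an integer $\theta\geq 1$, let $P^\theta$ be the set of vertices of $\Lambda_{i-1}$ whose fibre contains at least $\theta$ points of $P$. Then $|P|=\sum_\theta|P^\theta|$. Since edges lift to bijections, we also have $e(P)\leq\sum_\theta e(P^\theta)$. In particular, the part $S_1$ of $S$ lying over $H$ satisfies $e(S_1)\leq\alpha|S_1|$.

The set $S_2=S\setminus S_1$ is thin. Consider a component of it with $v>K^2$ vertices. By Claim~\ref{claim:thin}, it becomes a tree after deleting at most $2\eta v$ edges. Root this tree, and repeatedly cut off a minimal branch with at least $1/\eta$ vertices. Such a branch has at most $2K/\eta+1\leq K^2$ vertices, and we make at most $\eta v$ cuts. Thus, $S_2$ can be partitioned into pieces of size at most $K^2$, with at most $3\eta|S_2|$ edges between different pieces. For a piece $P$, the number of edges inside $P$ or between $P$ and $S_1$ is at most
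$$\sum_\theta\big(e(H\cup P^\theta)-e(H)\big)\leq(\alpha+\eta)|P|,$$
because the process has stopped. Altogether, $e(S)\leq(\alpha+4\eta)|S|$, as required.
\end{proof}

A forest can be oriented so that every out-degree is at most 1. For graphs that are close to forests, we have the following substitute.

\begin{lemma}\label{lemma:orient}
Let $\ell\geq 1$ be an integer, and let $\Lambda$ be a multigraph with $e(S)\leq(1+\frac1{9\ell})|S|$ for every $S\subset V(\Lambda)$. Then $\Lambda$ has two partial orientations, each with all out-degrees at most 1, such that every non-backtracking walk of length at most $\ell$ has all its edges oriented in at least one of them.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, and we may assume that $\Lambda$ is connected. If some vertex has degree at most 1, apply induction without it, and orient its edge away from it in both orientations. If $\Lambda$ is a cycle, orient it cyclically.

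Otherwise, suppose that $\Lambda$ has $v$ vertices and $e$ edges. Suppressing the vertices of degree 2 gives a multigraph of minimum degree at least 3, which has at most $3(e-v)\leq e/(3\ell)$ edges. So $\Lambda$ contains a path with at least $3\ell$ edges, possibly with equal ends, whose inner vertices have degree 2. Delete these inner vertices and apply induction. For $i=1,2$, extend the $i$-th orientation by leaving the $(i\ell)$-th edge of the path unoriented, and orienting the other edges of the path away from it.

Consider a non-backtracking walk of length at most $\ell$. If it uses one of the two special edges, then it stays on the path and misses the other one. If not, then it uses edges of the path only in an initial and a final segment, and the rest of it is a walk in the smaller graph.
\end{proof}

\section{The construction}\label{sec:construction}

In this section, we prove Theorem~\ref{thm:main}. We begin with an outline. We construct a digraph recursively, starting from a perfect matching. In each round, we pull back $m$ copies of the previous digraph along $m$ different maps, which read longer and longer prefixes of a vertex. Each map scrambles the prefix by a permutation selected by a short seed. Because of the scrambling, whatever survives the first $j-1$ copies looks uniformly spread to the $j$-th copy, and the losses multiply (Lemma~\ref{lemma:anticomplete}).

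To bound $\db$, we compare the size of a $C_4$-free set with the number of prefixes read by each copy. The copies that read short prefixes contribute few edges, because they see most vertices as twins. Those that read long prefixes contribute few edges by Lemma~\ref{lemma:sparse}. Only one copy remains, and we handle it by induction (Lemma~\ref{lemma:C4}). Finally, we delete the triangles, and we deduce (iii) from Theorem~\ref{thm:HMST}.

\subsection{Definition of the digraph}

Fix $t$, let $n$ be large, and put $m=\lfloor(\log n)^{1/(t+7)}\rfloor$. For $u\in[t]$, take a set $D_u$ of \emph{seeds} and a set $P_u$ of \emph{paddings} with $|D_u|=2^{5m^u}$ and $|P_u|=2^{m^{u+5}}$. Let $W_0$ be a single point, and define
$$\Omega^{(u)}=W_{u-1}\times D_u\times P_u\qquad\text{and}\qquad W_u=(\Omega^{(u)})^m.$$
By induction, $\log|W_u|\leq 2um^{u+6}$. In particular, $|W_t|=n^{o(1)}$.

For every box $\Sigma$, we define a random digraph $\Gamma_u(\Sigma)$ on the vertex set $\Sigma\times W_u$, with loops allowed. The digraph $\Gamma_0(\Sigma)$ has the arcs $z\to\rho(z)$, where $\rho$ is a random triangular permutation of $\Sigma$.

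Let $u\geq 1$. For $j\in[m+1]$, let $\Sigma_j=\Sigma\times(\Omega^{(u)})^{j-1}$, where each factor $\Omega^{(u)}$ counts as one coordinate. The vertex set of $\Gamma_u(\Sigma)$ is then $\Sigma_{m+1}$. For every $j\in[m]$, take a copy $\Gamma^j$ of $\Gamma_{u-1}(\Sigma_j)$, and a random triangular permutation $\tau_{j,a}$ of $\Sigma_j$ for each $a\in D_u$. All these choices are independent. If a vertex $x$ has prefix $z$ in $\Sigma_j$ and its next coordinate is $(w,a,p)$, let
$$\Phi_j(x)=(\tau_{j,a}(z),w)\in V(\Gamma^j).$$
We call $x\to y$ an arc of \emph{level} $j$ if $\Phi_j(x)\to\Phi_j(y)$ is an arc of $\Gamma^j$. The digraph $\Gamma_u(\Sigma)$ consists of the arcs of all levels. By induction, its definition involves at most $K_u=2^{6m^u}$ permutations.

We apply this with $u=t$ and $\Sigma=[q]$, where $q=\lceil 2n/|W_t|\rceil=n^{1-o(1)}$. The resulting digraph $\Gamma$ has between $2n$ and $3n$ vertices, and all boxes in the recursion have at most $tm+1$ coordinates. We say that $\Gamma$ is \emph{typical} if the following hold for every digraph $\Gamma_u(\Sigma)$ with $u\geq 1$ in the recursion, and every $j\in[m]$.
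\begin{itemize}
\item[(T1)] The permutations $\tau_{j,a}$, $a\in D_u$, satisfy the conclusion of Lemma~\ref{lemma:mixing} with $\lambda=2^{-2m^u-2}$.
\item[(T2)] Take the permutations $\tau_{j',a}$ and all permutations used in $\Gamma^{j'}$, for all $j'\geq j$. Each of them acts on a box extending $\Sigma_j$. The Schreier graph of the permutations they induce on $\Sigma_j$ satisfies the conclusion of Lemma~\ref{lemma:sparse} with $K=K_u$.
\end{itemize}
There are at most $2tm^t$ conditions, and each fails with probability at most $2^{-m}$. Hence, $\Gamma$ is typical with probability $1-o(1)$. In the next two subsections, we assume that $\Gamma$ is typical, and $\Gamma_u(\Sigma)$ denotes any digraph in the recursion.

\subsection{Anticomplete pairs}

\begin{lemma}\label{lemma:anticomplete}
If $\Gamma_u(\Sigma)$ has no arc from $X$ to $Y$, then $\mu(X)\mu(Y)\leq 2^{-m^u-1}$.
\end{lemma}

\begin{proof}
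For $u=0$, the sets $\rho(X)$ and $Y$ are disjoint, so $\mu(X)\mu(Y)\leq 1/4$. Let $u\geq 1$ and $\delta=2^{-m^{u-1}-1}$. By induction, $\mu(\Phi_j(X))\mu(\Phi_j(Y))\leq\delta$ for every $j$.

Let $X_j$ and $Y_j$ be the projections of $X$ and $Y$ to $\Sigma_j$. If $(z,(w,a,p))\in X_{j+1}$, then $z\in X_j$ and $(\tau_{j,a}(z),w)\in\Phi_j(X)$. Applying (T1) for each fixed $w$ and averaging, we get
$$\mu(X_{j+1})\leq\mu(X_j)\mu(\Phi_j(X))+\lambda.$$
The same holds for $Y$, and therefore $\mu(X_{j+1})\mu(Y_{j+1})\leq\delta\mu(X_j)\mu(Y_j)+3\lambda$. Since $\delta\leq 1/4$, iterating gives $\mu(X)\mu(Y)\leq\delta^m+4\lambda\leq 2^{-m^u-1}$.
\end{proof}

\subsection{$C_4$-free subgraphs}

Let us unfold the recursion. A \emph{type} is a sequence $J=(j_1,\dots,j_u)\in[m]^u$. Given a vertex $x$ of $\Gamma_u(\Sigma)$, apply $\Phi_{j_1}$ to it, then the map $\Phi_{j_2}$ of the digraph $\Gamma^{j_1}$, and so on. After $u$ steps, we reach a vertex $\Psi_J(x)$ of a copy of $\Gamma_0$, whose permutation we denote by $\rho_J$. Thus, $x\to y$ is an arc if and only if $\Psi_J(y)=\rho_J(\Psi_J(x))$ for some $J$. In this case, we call $J$ a type of the arc.

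Let $\sigma_l^J(x)$ be the permutation applied to $x$ in the $l$-th step. We regard permutations with different indices as different, so $\sigma_l^J(x)$ determines $j_1,\dots,j_l$. For $0\leq i\leq u$, write $y\equiv_{J,i}y'$ if $\Psi_J(y)=\Psi_J(y')$ and $\sigma^J_l(y)=\sigma^J_l(y')$ for all $l>i$. Also, write $J'\leq_iJ$ if $J'$ and $J$ have the same first $i$ entries and $J'\leq J$ lexicographically.

\begin{lemma}\label{lemma:nested}
If $y\equiv_{J,i}y'$ and $J'\leq_iJ$, then $\Psi_{J'}(y)=\Psi_{J'}(y')$.
\end{lemma}

\begin{proof}
We may assume that $J'\neq J$. Let $l>i$ be the first position in which they differ, so $j_l'<j_l$. The first $l-1$ steps are the same for $J$ and $J'$. They take $y$ and $y'$ to two vertices $\bar y$ and $\bar y'$ of some digraph in the recursion, whose boxes we denote by $\bar\Sigma_j$. The remaining steps for $J$ apply the same triangular permutations to $\bar y$ and $\bar y'$, all acting on boxes that extend $\bar\Sigma_{j_l}$, and they give the same result. Hence, $\bar y$ and $\bar y'$ have the same prefix in $\bar\Sigma_{j_l}$. The map $\Phi_{j_l'}$ depends only on this prefix, so it takes $\bar y$ and $\bar y'$ to the same vertex.
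\end{proof}

Suppose that $\cE$ is a set of arcs from $X$ to $Y$, and that a type has been chosen for each of them. A \emph{nested square} consists of distinct $x,x'\in X$, distinct $y,y'\in Y$ and an index $i$, such that $x\to y$ and $x'\to y$ belong to $\cE$, their chosen types $J$ and $J'$ satisfy $J'\leq_iJ$, and $y\equiv_{J,i}y'$. We use the same name for the mirror image of this configuration, in which tails and heads exchange roles. By Lemma~\ref{lemma:nested}, all four arcs from $\{x,x'\}$ to $\{y,y'\}$ are present in a nested square.

\begin{lemma}\label{lemma:square}
Let $u\geq 1$ and $j\in[m]$, and let $X$ and $Y$ be sets of vertices of $\Gamma_u(\Sigma)$ with $v=|X|+|Y|\leq m^2|\Sigma_j|/|P_u|$. Let $\cE$ be a set of more than $2(u+2)v$ arcs from $X$ to $Y$, each with a chosen type whose first entry is at least $j$. Then there is a nested square.
\end{lemma}

\begin{proof}
We work in the Schreier graph on $\Sigma_j$ from (T2). An arc $x\to y$ of $\cE$ with type $J$ gives a non-backtracking walk from the prefix of $x$ to the prefix of $y$, whose steps are
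$$\sigma_1^J(x),\ \dots,\ \sigma_u^J(x),\ \rho_J,\ \sigma_u^J(y)^{-1},\ \dots,\ \sigma_1^J(y)^{-1}.$$
Together, these walks visit at most $(u+1)m^uv\leq K_u^{-m^4}|\Sigma_j|$ vertices, by the choice of $|P_u|$. By (T2), we can apply Lemma~\ref{lemma:orient} with $\ell=3t$ to the subgraph induced by these vertices. We obtain a partial orientation with out-degrees at most 1, in which the walks of more than $(u+2)v$ arcs are fully oriented. Discard all other arcs.

Call a step of a walk \emph{forward} if it agrees with the orientation. Since the out-degrees are at most 1, the following hold for fully oriented non-backtracking walks.
\begin{itemize}
\item[(a)] If a step is forward, then so are all the steps before it.
\item[(b)] A walk consisting of forward steps is determined by its first vertex and its length.
\item[(c)] Of two different steps entering the same vertex, at least one is forward.
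\end{itemize}
For every arc, the middle step is forward either in its walk or in the reversed walk. The two cases are symmetric, so we may assume that the first holds for more than $|X|+(u+1)|Y|$ arcs. We keep only these arcs. By (a) and (b), all remaining arcs leaving a given $x$ have the same middle step, and hence the same type.

Call a remaining arc $x\to y$ of type $J$ \emph{$i$-crowded} if $y\equiv_{J,i}y'$ for some $y'\in Y\setminus\{y\}$, and the first $i$ steps of its reversed walk are forward. We claim that of any two remaining arcs $x\to y$ and $x\to y'$, at least one is $i$-crowded for some $i$. Indeed, they have the same type $J$, so $\Psi_J(y)=\Psi_J(y')$. Let $i$ be minimal with $y\equiv_{J,i}y'$. If $i=0$, then both arcs are $0$-crowded. Otherwise, the $i$-th steps of the two reversed walks are different. They enter the same vertex, because all later steps coincide. So the claim follows from (c) and (a).

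Thus, all but at most $|X|$ of the remaining arcs are $i$-crowded for some $i$. By the pigeonhole principle, there are two arcs $x\to y$ and $x'\to y$ that are $i$-crowded for the same $i$. By (b), their types $J$ and $J'$ have the same first $i$ entries, and we may assume that $J'\leq_iJ$. As $x\to y$ is $i$-crowded, there is $y'\in Y\setminus\{y\}$ with $y\equiv_{J,i}y'$. This is a nested square.
\end{proof}

We say that a pair $(X,Y)$ of vertex sets is \emph{$C_4$-free} if no two distinct vertices of $X$ have two distinct common out-neighbours in $Y$.

\begin{lemma}\label{lemma:C4}
If $(X,Y)$ is a $C_4$-free pair in $\Gamma_u(\Sigma)$, then there are at most $\kappa_u(|X|+|Y|)$ arcs from $X$ to $Y$, where $\kappa_u=u^2+7u+1$.
\end{lemma}

\begin{proof}
We use induction on $u$, the case $u=0$ being clear. First, we show that
\begin{equation}\label{eq:level}
\text{for all $X'\subset X$ and $Y'\subset Y$, each level has at most $\kappa_{u-1}(|X'|+|Y'|)$ arcs from $X'$ to $Y'$.}
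\end{equation}
Consider level $j$. Two vertices of $X'$ with the same image under $\Phi_j$ have the same out-neighbours at this level, so each of them sends at most one arc of level $j$ to $Y'$. The analogous statement holds for $Y'$. After deleting all such vertices, $\Phi_j$ is injective on both sets and maps them to a $C_4$-free pair in $\Gamma^j$. As $\kappa_{u-1}\geq 1$, the induction hypothesis gives (\ref{eq:level}).

Now put $v=|X|+|Y|$. Let $j$ be the least element of $[m]$ with $v\leq m^2|\Sigma_{j+1}|/|P_u|$, or $j=m$ if there is none. By (\ref{eq:level}), level $j$ has at most $\kappa_{u-1}v$ arcs from $X$ to $Y$. By Lemma~\ref{lemma:square}, the levels above $j$ have at most $2(u+2)v$ such arcs in total.

It remains to consider the levels below $j$, when $j\geq 2$. The \emph{cell} of a vertex is its prefix in $\Sigma_j$ with the last padding erased. There are $|\Sigma_j|/|P_u|<v/m^2$ cells, and the maps $\Phi_1,\dots,\Phi_{j-1}$ depend only on the cell. Hence, a vertex of $X$ that shares its cell with another vertex of $X$ sends at most one arc of level below $j$ to $Y$, and similarly for $Y$. There are at most $2v/m^2$ other vertices, and by (\ref{eq:level}) they span at most $m\kappa_{u-1}\cdot 2v/m^2\leq v$ arcs. So the levels below $j$ contribute at most $2v$ arcs. The total is at most $(\kappa_{u-1}+2u+6)v=\kappa_uv$.
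\end{proof}

\subsection{Removing triangles and finding bicliques}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a vertex $x$ of $\Gamma$ lies on a loop or a triangle, where we ignore directions. Then the first coordinate of $x$ is fixed by a word of length at most $6t+3$ in the independent random permutations induced on $[q]$. This word has an odd number of letters of the form $\rho_J^{\pm1}$, so it is nonempty after reduction. A given nonempty reduced word of this length fixes a given point with probability $O_t(1/q)$, as can be seen by exposing the trajectory of the point one step at a time. There are only $K_t^{O(t)}=n^{o(1)}$ words. Hence, with probability $1-o(1)$, at least half of the vertices of $\Gamma$ lie on no loop or triangle.

Fix a typical $\Gamma$ with this property, choose $n$ such vertices, and let $G$ be the underlying graph of the digraph they induce. Then $G$ is triangle-free. The first coordinates of the neighbours of a vertex take at most $(2K_t)^{2t+1}$ values, so the maximum degree is at most $(2K_t)^{2t+1}|W_t|=n^{o(1)}$.

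\medskip\noindent
(i) By Lemma~\ref{lemma:anticomplete}, anticomplete sets satisfy $|X||Y|\leq 9n^2\,2^{-m^t-1}$. This gives the required bound, as $m^t=(1-o(1))(\log n)^{t/(t+7)}$ and $t/(t+7)>1-7/t$.

\medskip\noindent
(ii) If $G[F]$ is $C_4$-free, then $(F,F)$ is a $C_4$-free pair. If $X$ and $Y$ are disjoint and the bipartite graph between them is $C_4$-free, then $(X,Y)$ and $(Y,X)$ are $C_4$-free pairs. In both cases, Lemma~\ref{lemma:C4} bounds the average degree by $4\kappa_t\leq 8t^2$.

\medskip\noindent
(iii) By (ii) and Theorem~\ref{thm:HMST}, an induced subgraph of average degree at least $d\geq 2$ contains a set $F$ of $d$ vertices spanning at least $cd^2$ edges, where $c=c(t)>0$. It suffices to find a biclique in $G[F]$ whose classes have size $\Omega_t(d)$. Let $b=\lceil 10(t+2)/c\rceil$. We may assume that $d\geq b$ and $m^2\geq 2b$, since otherwise $d=O_t(1)$ and a single edge will do.

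Choose a type for every arc of $\Gamma$. A random $b$-element subset $X$ of $F$ spans at least $cb(b-1)$ arcs in expectation. So with probability at least $c/2$, it spans at least $cb(b-1)/2>4(t+2)b$ arcs. As $q\geq|P_t|$, we can then apply Lemma~\ref{lemma:square} with $Y=X$ and $j=1$ to find a nested square in $X$. Its four vertices are distinct, because there are no loops. By double counting, $F$ contains $\Omega_t(d^4)$ nested squares. By symmetry, we may assume that $\Omega_t(d^4)$ of them are not mirrored.

Hence, some triple $(x,y,i)$ extends to a nested square for $\Omega_t(d^2)$ pairs $(x',y')$. Let $J$ be the type of $x\to y$. Let $X^*$ be the set of $x'\in F$ that send an arc to $y$ whose type $J'$ satisfies $J'\leq_iJ$, and let $Y^*$ be the set of $y'\in F$ with $y\equiv_{J,i}y'$. Both sets have size $\Omega_t(d)$. By Lemma~\ref{lemma:nested}, all arcs from $X^*$ to $Y^*$ are present. In particular, the two sets are disjoint, and they form the required biclique.
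\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section, we prove Theorems~\ref{thm:upper} and~\ref{thm:pairs}(i), following the two steps of Tomon's argument \cite{Tomon}. First, we find a sparse hypergraph that has an edge in every $s$-element subset of every neighbourhood. Then we decrease $s$ one unit at a time, until the degrees of the graph drop substantially.

\subsection{A global form of the dichotomy}

Fix integers $k\geq 2$ and $d\geq 1$. In this section, a \emph{hypergraph} is a family of independent sets of $G$, each of size between 2 and $k$. Its \emph{weight} is $w(\cH)=\sum_{f\in\cH}d^{1-|f|}$. The following lemma is a version of a lemma of Tomon, who uses linear programming duality. Our proof combines a greedy choice with the sampling and cleaning at rate $\Theta(1/d)$ used in \cite{HMST}; see also \cite{KLST}.

\begin{lemma}\label{lemma:global}
Let $G$ be a graph with $\db(G)\leq k$.
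\begin{itemize}
\item[(i)] Suppose that $G$ has $n$ vertices and maximum degree at most $d$, and that every neighbourhood is $R$-colourable. Then there are a set $U$ of at least $n/2$ vertices and a hypergraph $\cH$ of weight $O_k(R^kn)$ such that, for every $b\in U$, every independent $k$-subset of $N(b)$ contains an edge of $\cH$.
\item[(ii)] Suppose that $G$ is bipartite with classes $A$ and $B$, and that the degrees in $B$ are at most $d$. Then there is a hypergraph $\cH$ on $A$ of weight $O_k(|A|)$ such that, for every $b\in B$, every $k$-subset of $N(b)$ contains an edge of $\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with (i). Let $\eps=2^{-k-3}$ and $M=4R^k\eps^{1-k}$. A \emph{star} with centre $b$ is a pair $(b,T)$, where $T$ is an independent $k$-subset of $N(b)$. Let $\cT$ be a maximal family of stars subject to two conditions: every vertex is the centre of at most $Md^{k-1}$ stars, and for $2\leq h\leq k$, every $h$-set is contained in $T$ for at most $d^{k-h}$ stars $(b,T)$.

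Suppose first that $|\cT|\leq\frac12Md^{k-1}n$. Let $U$ be the set of vertices that do not attain their bound, and let $\cH$ be the family of sets that attain theirs. Then $|U|\geq n/2$ and $d^{k-1}w(\cH)\leq 2^k|\cT|$. The remaining property follows from the maximality of $\cT$.

Now suppose that $|\cT|>\frac12Md^{k-1}n$. Put each vertex in a set $S$ independently with probability $p=\eps/d$. Independently, for each vertex $z$, let $I_z$ be a random class of a fixed $R$-colouring of $N(z)$. A star $(b,T)\in\cT$ \emph{survives} if $T\subset S$ and $b\in I_z$ for all $z\in T$. The expected number of surviving stars is $|\cT|(p/R)^k>2pn$. Conditioned on the survival of $(b,T)$, consider the following three events.
\begin{itemize}
\item The set $S\setminus T$ contains $b$, or a neighbour of a vertex of $T\cup\{b\}$. This has probability at most $(k+2)\eps$.
\item Another star $(b',T')$ with $|T\cap T'|\geq 2$ survives. Note that $T'\neq T$. So this has probability at most $\sum_{h=2}^{k-1}\binom kh(dp)^{k-h}\leq 2^k\eps$.
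\item A star $(b',T')$ with $b'$ adjacent to $b$ survives. Then $T\cap T'=\varnothing$, because each $I_z$ is independent. So this has probability at most $Md^k(p/R)^k=4\eps$.
\end{itemize}
Call a surviving star \emph{clean} if none of these events occurs. The three probabilities sum to at most $1/2$, so in some outcome the number $g$ of clean stars exceeds $|S|$. The vertices of the clean stars then induce a bipartite $C_4$-free graph with $kg$ edges and fewer than $2g$ vertices. This contradicts $\db(G)\leq k$.

For (ii), use the same argument with $R=1$, $n=|A|$, centres in $B$, and $S\subset A$. The third event is now impossible, so we do not need to restrict the number of stars with a given centre.
\end{proof}

We use the following operation in both remaining proofs. Two vertices are \emph{partners} if they form an edge of $\cH$. Suppose that $U'$ is disjoint from $Z$ and contains no partner of a vertex of $Z$. Let $\cH_Z$ be the hypergraph on $U'$ formed by those edges of $\cH$, and those sets $f\setminus\{z\}$ with $f\in\cH$ and $z\in f\cap Z$, that lie in $U'$. If $z\in Z$, $T\subset U'$, and $T\cup\{z\}$ contains an edge of $\cH$, then $T$ contains an edge of $\cH_Z$.

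\subsection{Chromatic number}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By induction on $r$, every neighbourhood in $G$ is $R$-colourable for some $R\geq 2$ with $\log R=O((\log n)^{1-c'})$. Here, $c'=1$ if $r=3$, and $c'=c(k,r-1)$ otherwise. By Ramsey's theorem, there is $s=s(k,r)$ such that every $s$-subset of a neighbourhood contains an independent $k$-set. For $r=3$, we take $s=k$. Let $c=c'/s$ and $\xi=(\log n)^c$.

\begin{claim}\label{claim:sparsify}
Suppose that $G[V]$ has maximum degree at most $d$. Then there are $K\geq 2$ with $\log K=O((\log n)^{1-c})$, and a subset of $V$ of size at least $|V|/K^2$ which induces a graph of maximum degree at most $d/K^\xi$.
\end{claim}

\begin{proof}
Call a set $U\subset V$ \emph{$(K,i)$-good} if $|U|\geq|V|/K$ and there is a hypergraph $\cH$ on $U$ of weight at most $K|U|$ such that, for every $b\in U$, every $i$-subset of $N(b)\cap U$ contains an edge of $\cH$. By Lemma~\ref{lemma:global}(i), there is a $(K,s)$-good set for some $K$ with $1000k\leq K=O_k(R^k)$. A $(K,1)$-good set is independent. We show that a $(K,i)$-good set $U$ with $i\geq 2$ contains either a set as in the claim, or a $(K^{\xi+3},i-1)$-good set. This suffices, because $(\xi+3)^{s-1}\log R=O((\log n)^{1-c})$.

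If at least half of the vertices of $G[U]$ have degree at most $d/K^\xi$, then they form the required set. Otherwise, at least $|U|/4$ vertices have more than $d/K^\xi$ neighbours in $U$ and at most $8Kd$ partners, since $\cH$ has at most $Kd|U|$ edges of size 2. Put each vertex of $U$ in a set $Z$ independently with probability $p=1/(18Kd)$. Let $U'$ be the set of vertices of $U\setminus Z$ that have a neighbour but no partner in $Z$.

Partners are nonadjacent, so these requirements on a vertex are independent. Hence, each of the $|U|/4$ vertices above belongs to $U'$ with probability at least $\frac12\cdot\frac{p}{2}\cdot dK^{-\xi}$, and $\E|U'|\geq K^{-\xi-1}|U|/288$. Also, $\E\,w(\cH_Z)\leq(1+kpd)w(\cH)\leq 2K|U|$. Therefore,
$$\E\big[K^{\xi+3}|U'|-w(\cH_Z)-|V|\big]\geq\Big(\frac{K^2}{288}-3K\Big)|U|\geq 0.$$
Fix an outcome in which the expression in the square brackets is nonnegative. Every vertex of $U'$ has a neighbour in $Z$, so $\cH_Z$ shows that $U'$ is $(K^{\xi+3},i-1)$-good.
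\end{proof}

Start with $V=V(G)$ and $d=n$. Apply Claim~\ref{claim:sparsify} repeatedly, each time replacing $d$ by $\lfloor d/K^\xi\rfloor$, until $d=0$. The product of all values of $K$ except the last one is at most $n^{1/\xi}=2^{(\log n)^{1-c}}$. So we end with an independent set of size $n\,2^{-O((\log n)^{1-c})}$. The same argument applies to every induced subgraph. Colouring $G$ by repeatedly removing a largest independent set therefore loses only a further factor of $O(\log n)$.
\end{proof}

\subsection{Anticomplete pairs}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}(i)]
Let $\xi=2(\log n)^{1/k}$ and $Q=C^{3(\xi+3)^{k-1}}$, where $C=C(k)$ is sufficiently large. Then $\log Q=O_k((\log n)^{1-1/k})$.

We first make the graph sparse. The family $\{N(b):b\in B\}$ has VC-dimension $O_k(1)$. Indeed, a large shattered set would give an induced copy of the incidence graph of a projective plane, of degree more than $k$. Haussler's packing lemma \cite{Haussler} states that if a family of subsets of $A$ has VC-dimension at most $D$, and its members pairwise differ in more than $\delta|A|$ elements, then it has $O_D(\delta^{-D})$ members. Taking $\delta=\gamma/(4Q)$, we can thus partition $B$ into $(Q/\gamma)^{O_k(1)}$ parts, within which any two neighbourhoods differ in at most $2\delta|A|$ elements.

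At least $\gamma|B|/2$ vertices of $B$ have at least $\gamma|A|/2$ non-neighbours in $A$. Replace $B$ by the part containing the most of them, and replace $A$ by the set of non-neighbours of one such vertex in this part. This loses a factor of $(Q/\gamma)^{O_k(1)}$ on each side, and now the degrees in $B$ are at most $d=\lfloor|A|/Q\rfloor$.

\begin{claim}\label{claim:bipartite}
Suppose that the degrees in $B$ are at most $d$, where $1\leq d\leq|A|/Q$. Then there are $K\in[2,Q]$, a set $A^*\subset A$ of size at least $|A|/K^2$, and a set $B^*\subset B$ of size at least $|B|/K^2$, such that every vertex of $B^*$ has at most $d/K^\xi$ neighbours in $A^*$.
\end{claim}

\begin{proof}
Call a pair of sets $A'\subset A$ and $B'\subset B$ \emph{$(K,i)$-good} if $|A'|\geq|A|/K$, $|B'|\geq|B|/K$, and there is a hypergraph $\cH$ on $A'$ of weight at most $K|A'|$ such that, for every $b\in B'$, every $i$-subset of $N(b)\cap A'$ contains an edge of $\cH$. By Lemma~\ref{lemma:global}(ii), the pair $(A,B)$ is $(C,k)$-good. A $(K,1)$-good pair is anticomplete. So it suffices to show that a $(K,i)$-good pair with $i\geq 2$ and $C\leq K\leq Q^{1/3}$ yields either the required sets or a $(K^{\xi+3},i-1)$-good pair.

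Let $A''$ be the set of $z\in A'$ for which the edges of $\cH$ containing $z$ have total weight at most $2kK$. Then $|A''|\geq|A'|/2$, and every vertex of $A''$ has at most $2kKd$ partners. If at least half of the vertices of $B'$ have at most $d/K^\xi$ neighbours in $A''$, we are done. Otherwise, let $Z$ be a random subset of $A''$ of size $\lfloor|A''|/(8kKd)\rfloor$, which is positive because $d\leq|A|/K^3$. A vertex with $h\leq d$ neighbours in $A''$ has a neighbour in $Z$ with probability at least $h/(32kKd)$. So for some $Z$, the set $B''$ of vertices of $B'$ with a neighbour in $Z$ has size at least $K^{-\xi-1}|B'|/(64k)$.

Let $U'$ be obtained from $A''$ by deleting $Z$ and all partners of its vertices. Then $|U'|\geq|A'|/4$ and $w(\cH_Z)\leq w(\cH)+2kKd|Z|\leq 2K|A'|$. Hence, $(U',B'')$ is $(K^{\xi+3},i-1)$-good.
\end{proof}

Apply Claim~\ref{claim:bipartite} repeatedly, each time replacing $d$ by $\lfloor d/K^\xi\rfloor$, until $d=0$. The condition $d\leq|A|/Q$ is preserved, since $\xi\geq 2$. Each side shrinks by a factor of at most $n^{2/\xi}Q^2=2^{O_k((\log n)^{1-1/k})}$ in total, and the final sets are anticomplete.
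\end{proof}

\end{document}
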